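\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle_Q}

\begin{document}

\title[Small cap decoupling for the moment curve]{A short proof of small cap decoupling for the moment curve in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the small cap decoupling theorem of Maldague and Oh for the curve $(t,t^2,t^3)$. Its only deep input is decoupling for the parabola. Adding canonical decoupling for the cone, we obtain the associated sharp exponential sum estimates in the whole parameter range.
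\end{abstract}

\maketitle

\section{Introduction}

The moments of a cubic exponential sum over the whole torus are governed by Vinogradov's mean value theorem \cite{Woo,BDG}. Small cap decoupling, a framework due to Demeter, Guth and Wang \cite{DGW}, describes what happens when the cubic coefficient is confined to an interval of length $N^{-\sigma}$. For sums with unit coefficients, the case $\sigma=2$ goes back to Bombieri and Iwaniec \cite{BI} (see also \cite{Bou}), and \cite{DGW} treats $0\le\sigma\le\frac32$. Guth and Maldague \cite{GM} settled $0\le\sigma\le2$, and Maldague and Oh \cite{MO} settled all larger $\sigma$. Jeong and Oh \cite{JO} have since treated higher dimensions. We give a simpler proof of the two theorems of \cite{MO}. The first is as follows.

\begin{theorem}\label{thm:sum}
Let $\sigma\ge0$, $2\le p<\infty$ and $\e>0$. All complex sequences $(a_k)$ satisfy
\[
\Big(\int_{[0,1]^2\times[0,N^{-\sigma}]}\Big|\sum_{k=1}^Na_ke\big(x\cdot(k,k^2,k^3)\big)\Big|^pdx\Big)^{\frac1p}\le C_\e N^\e D_p(\sigma,N)\Big(\sum_{k=1}^N|a_k|^p\Big)^{\frac1p},
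\]
where
\[
D_p(\sigma,N)=\begin{cases}
N^{\frac12-\frac{\sigma+1}p}+N^{1-\frac7p},&0\le\sigma<5/2,\\
N^{\frac12-\frac{\sigma+1}p}+N^{\frac\sigma3-\frac{7\sigma}{3p}}+N^{1-\frac7p},&5/2\le\sigma<3,\\
N^{\frac12-\frac{\sigma+1}p}+N^{1-\frac{\sigma+4}p},&\sigma\ge3.
\end{cases}
\]
\end{theorem}

In the easy range $\sigma\ge3$, the constant printed in \cite{MO} is larger by a factor $N^{1/p}$.

The second theorem is the continuous version. For $R\ge1$ and an integer $0\le l<R^\beta$, consider the small cap
\[
\gamma=\{\xi: lR^{-\beta}\le\xi_1<(l+1)R^{-\beta},\ |\xi_2-\xi_1^2|\le R^{-2\beta},\ |\xi_3-3\xi_1\xi_2+2\xi_1^3|\le R^{-1}\}.
\]

\begin{theorem}\label{thm:dec}
Let $\beta\ge1$, $2\le p<\infty$ and $\e>0$. If $f=\sum_\gamma f_\gamma$, where $f_\gamma$ has Fourier support in $\gamma$, then
\[
\|f\|_p\le C_\e R^\e\big(R^{\beta(\frac12-\frac1p)}+R^{(\beta-\frac13)(1-\frac4p)}+R^{\beta(1-\frac4p)-\frac1p}\big)\Big(\sum_\gamma\|f_\gamma\|_p^p\Big)^{\frac1p}.
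\]
When $\beta\le2$ the middle term may be omitted.
\end{theorem}

As in \cite{GM,MO}, we start from the $L^6$ trilinear restriction estimate, which leads to the \emph{cube} of a local average of $|f|^2$. In \cite{MO} the high frequency part of this average is estimated in $L^2$, so the third factor has to be bounded pointwise. That proof uses square functions at $\beta/\e$ scales, a stopping time with three cases, the $L^4$ square function estimate, and an iterated bilinear Kakeya inequality.

We estimate the high frequency part directly in $L^3$. Flat decoupling and parabola decoupling give the required bound in a few lines (Lemma \ref{lem:high}). Each level set can then be treated at one explicit scale, and none of the tools just listed is needed. Interpolation replaces the wave packet pigeonholing. Sections \ref{sec:red}--\ref{sec:main} contain the whole proof of Theorem \ref{thm:dec}, and of Theorem \ref{thm:sum} for $\sigma\ge2$. Their only deep input is parabola decoupling, which \cite{MO} also uses.

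The range $\sigma<2$ of Theorem \ref{thm:sum} is quoted in \cite{MO} from \cite{GM}, and a reader content to do the same can stop after Section \ref{sec:main}. For completeness we prove that range in Section \ref{sec:rest}. The proof in \cite{GM} depends on small cap decoupling for the cone, and hence on the wave envelope estimates of \cite{GMcone}. For exponential sums we replace this by canonical cone decoupling and an elementary lattice point count.

Several ideas are borrowed. The trilinear reduction is the method of Bourgain and Guth \cite{BG}, with the rescaling used in \cite{MO}. The high/low splitting comes from \cite{GMW}. Decoupling is applied to the high part in \cite{GM}, where the idea is credited to Hong Wang, and \cite{JO} uses a two-step decoupling similar to Lemma \ref{lem:high} in higher dimensions. Whitney decompositions combined with flat decoupling go back to \cite{TVV}. Section \ref{sec:prune} is a condensed form of the pruning argument of \cite{GMW,GM}; see also Glidewell \cite{Gli}, who streamlines \cite{GM,MO} for a problem in $\R^4$.

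\subsection{Sharpness}
We recall the examples of \cite{MO}. Random signs give the first term of $D_p(\sigma,N)$. Taking $a_k=1$ and integrating near the origin gives the last term. The same computation with $a_k=\one_{\{k\le N^{\sigma/3}\}}$ gives the middle term.

\subsection{Notation and quoted results}
We write $e(z)=e^{2\pi iz}$. The notation $X\lessapprox Y$ means $X\le C_\e N^\e Y$ for every $\e>0$. Constants may depend on $p$, $\sigma$ and $\beta$. The \emph{spectrum} of a function is its Fourier support.

The letters $r,s,K$ denote powers of two, and $\mP_s$ is the partition of $[0,1]$ into dyadic intervals $I$ of length $1/s$, with left endpoints $c_I$. We put
\[
\Phi(t)=(t,t^2,t^3),\qquad A_t=\begin{pmatrix}1&0&0\\2t&1&0\\3t^2&3t&1\end{pmatrix},
\]
so that
\begin{equation}\label{eq:group}
\Phi(c+t)=\Phi(c)+A_c\Phi(t),\qquad A_{c+t}=A_cA_t.
\end{equation}

We quote two results here, and a third in Section \ref{sec:rest}.

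\smallskip
\emph{Parabola decoupling} (\cite[Theorem 1.1]{BD}, applied for each fixed $x_3$). Let $T\subset[0,1]$ be $\delta$-separated, and let $F_t\in L^p(\R^3)$ have compact spectrum in $\{|\xi_1-t|\lesssim\delta,\ |\xi_2-\xi_1^2|\lesssim\delta^2\}$. For $p\ge2$,
\begin{equation}\label{eq:BD}
\Big\|\sum_{t\in T}F_t\Big\|_p\lesssim_\e\delta^{-\e}\big(1+\delta^{\frac3p-\frac12}\big)\Big(\sum_{t\in T}\|F_t\|_p^2\Big)^{\frac12}.
\end{equation}

\emph{Restricted type interpolation} \cite{SW}. Let $0<\eta<p-1$. Suppose a linear operator satisfies $\|\mathcal T\one_E\|_q\le B|E|^{1/q}$ for $q=p\pm\eta$ and all sets $E$ of finite measure. Then $\|\mathcal T\|_{L^p\to L^p}\lesssim_{p,\eta}B$.

\section{Reduction to a trilinear level set estimate}\label{sec:red}

\begin{definition}
Let $N\ge1$ and $0<R\le N^3$, and put
\[
B_t=A_t\{u:|u_1|\le10N^{-1},\ |u_2|\le10N^{-2},\ |u_3|\le10R^{-1}\}.
\]
An \emph{$(N,R)$-family} consists of an $N^{-1}$-separated set $T\subset[0,1]$ and functions $f_t\in L^2(\R^3)$, $t\in T$, with $\|f_t\|_\infty\le1$ and spectrum in $\Phi(t)+B_t$. We write
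\[
f=\sum_{t\in T}f_t,\qquad f_I=\sum_{t\in T\cap I}f_t,\qquad S=\sum_{t\in T}\|f_t\|_6^6.
\]
The family is \emph{arithmetic} if $T$ lies in a coset of $N^{-1}\Z$ and $f_t(x)=e(x\cdot\Phi(t))\psi(x)$, where $\psi$ has spectrum in $\bigcap_{c\in[0,1]}\frac1{100}B_c$.
\end{definition}

The arithmetic property will matter only for $\sigma<2$. Every family satisfies $|f|\le2N$. By \eqref{eq:BD} and H\"older's inequality,
\begin{equation}\label{eq:L6}
\sum_{I\in\mP_s}\|f_I\|_6^6\lessapprox(N/s)^2S\qquad(1\le s\le N).
\end{equation}

Given $I_1,I_2,I_3\in\mP_K$ at mutual distances at least $1/K$, let
\[
f_i=f_{I_i},\qquad U_\alpha=\{x\in\R^3:\min_i|f_i(x)|>\alpha\}.
\]
Chebyshev's inequality and \eqref{eq:L6}, applied to $f_1$ with $s=1$, give
\begin{equation}\label{eq:cheb}
\alpha^6|U_\alpha|\lessapprox N^2S.
\end{equation}
Everything follows from an improvement of this bound for large $\alpha$.

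\begin{proposition}\label{prop:level}
Consider an $(N,R)$-family with $R=N^b$ and $0\le b\le3$. Assume that $b\le1$ or that the family is arithmetic. If $\lambda:=\alpha^2/N\ge1$, then
\[
\alpha^6|U_\alpha|\lessapprox_K\lambda^{-b}N^2S.
\]
\end{proposition}

We prove this for $b\le1$ in Section \ref{sec:main}, and for $b>1$ in Section \ref{sec:rest}. Assuming it, we first obtain a linear estimate.

\begin{proposition}\label{prop:lin}
Let $p>6$ and $1\le R\le N^3$. If $R\le N$, or if the family is arithmetic, then $\|f\|_p^p\lessapprox\Gamma_pS$, where
\[
\Gamma_p=N^{\frac p2-1}+(NR^{-\frac13})^{p-4}+N^{p-4}R^{-1}.
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:cheb} for $\alpha\le N^{1/2}$ and Proposition \ref{prop:level} for $N^{1/2}\le\alpha\le2N$. In the second range the bound for $\alpha^p|U_\alpha|$ is a power of $\alpha$, so it is largest at an endpoint. Hence
\begin{equation}\label{eq:broad}
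\int\min_i|f_i|^p=p\int_0^{2N}\alpha^{p-1}|U_\alpha|\,d\alpha\lessapprox_K\big(N^{\frac p2-1}+N^{p-4}R^{-1}\big)S.
\end{equation}

At a point $x$, the intervals $I\in\mP_K$ with $|f_I(x)|\ge|f(x)|/(2K)$ contribute at least $|f(x)|/2$. Either there are at most four of them, or three of them are pairwise nonadjacent. Therefore
\begin{equation}\label{eq:BG}
|f|^p\le8^p\sum_{I\in\mP_K}|f_I|^p+(2K)^p\sum_{I_1,I_2,I_3}\min_i|f_{I_i}|^p,
\end{equation}
where the last sum is over $K^{-1}$-separated triples.

For $I\in\mP_K$ let $L=\operatorname{diag}(K,K^2,K^3)A_{c_I}^{-1}$. By \eqref{eq:group}, the functions
\[
e(-x\cdot L\Phi(c_I))\,f_t(L^{\mathsf T}x),\qquad t\in T\cap I,
\]
indexed by $t'=K(t-c_I)$, form an $(N/K,R/K^3)$-family when $R\ge K^3$. This operation preserves each of the two alternative hypotheses. It multiplies $\|f_I\|_p^p$ and $\|f_t\|_6^6$ by the same Jacobian.

Fix one of the two hypotheses, and let $D(N,R)$ be the supremum of $\|f\|_p^p/S$ under it. For $R\ge K^3$, \eqref{eq:broad} and \eqref{eq:BG} give
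\[
D(N,R)\le8^pD(N/K,R/K^3)+C_{K,\e}N^\e\big(N^{\frac p2-1}+N^{p-4}R^{-1}\big).
\]
For $1\le R<K^3$ this holds without the first term, because $\|f\|_p^p\le(2N)^{p-6}\|f\|_6^6\lessapprox N^{p-4}S$. Iterating,
\[
D(N,R)\le C_{K,\e}N^\e\sum_{j\ge0,\ K^{3j}\le R}8^{pj}\big(N^{\frac p2-1}+K^{j(7-p)}N^{p-4}R^{-1}\big).
\]
Each bracket is at most $\Gamma_p$, since $K^{j(7-p)}\le1+R^{(7-p)/3}$. If we choose $K$ with $K^\e\ge8^p$, then $\sum_j8^{pj}\lesssim N^\e$.
\end{proof}

The middle term of $\Gamma_p$ is redundant when $R\ge N^{1/2}$. For $p\ge7$ it is at most the last term, and for $6<p\le7$ it is at most $N^{5(p-4)/6}\le N^{p/2-1}$.

\begin{proof}[Deduction of Theorem \ref{thm:dec}]
For $p\le6$ use \eqref{eq:BD} and H\"older's inequality. Let $p>6$ and $N=R^\beta\ge R$, and index the caps by $t=l/N$. If $\xi=\Phi(t)+A_tu$, then $\xi_1=t+u_1$ and
\[
\xi_2-\xi_1^2=u_2-u_1^2,\qquad\xi_3-3\xi_1\xi_2+2\xi_1^3=u_3-3u_1(u_2-u_1^2)-u_1^3.
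\]
Thus $\gamma\subset\Phi(t)+\frac12B_t$. Take $\phi_t$ with $\|\phi_t\|_1\lesssim1$ such that $\widehat{\phi_t}$ equals $1$ near this box and is supported in $\Phi(t)+B_t$. For $F$ on $\R^3\times T$, define
\[
\mathcal TF=\sum_tF(\cdot,t)*\phi_t.
\]
If $F=\one_E$, the summands form a constant multiple of an $(N,R)$-family with $S\lesssim|E|$. So $\|\mathcal T\one_E\|_q^q\lessapprox\Gamma_q|E|$ for every $q>6$. We have $\Gamma_q^{1/q}\lesssim N^{O(\eta)}\Gamma_p^{1/p}$ for $q=p\pm\eta$. Interpolating with $\eta$ small gives $\|\mathcal TF\|_p^p\lessapprox\Gamma_p\|F\|_p^p$. Now take $F(\cdot,t)=f_\gamma$, so that $\mathcal TF=f$.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:sum}]
Let $R=N^{3-\sigma}$. Take a Schwartz function $\psi_0$ with spectrum in $\{|\xi|\le\frac1{100}\}$, such that $|\psi_0|\le1$ everywhere and $|\psi_0|\gtrsim1$ on $[0,1]^3$. Put
\[
\mathcal Ta(y)=\psi_0\Big(\frac{y_1}{N^3},\frac{y_2}{N^3},\frac{y_3}R\Big)\sum_{k=1}^Na_ke\big(y\cdot\Phi(k/N)\big),\qquad d\nu=\frac{dy}{N^6R}.
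\]
Substitute $y=(Nx_1,N^2x_2,N^3x_3)$ and use periodicity in $y_1,y_2$. This bounds the integral in the theorem by $CN^{-\sigma}\|\mathcal Ta\|_{L^p(\nu)}^p$.

By \eqref{eq:BD}, $\|\mathcal Ta\|_{L^p(\nu)}^p\lessapprox(N^{p/2-1}+N^{p-4})\|a\|_p^p$. This suffices if $p\le6$ or $\sigma\ge3$. Otherwise, for $a=\one_E$ the summands form an arithmetic $(N,R)$-family with $S\sim N^6R\,|E|$. Proposition \ref{prop:lin} and the same interpolation give $\|\mathcal Ta\|_{L^p(\nu)}^p\lessapprox\Gamma_p\|a\|_p^p$. Finally, $N^{-\sigma}\Gamma_p\sim D_p(\sigma,N)^p$.
\end{proof}

Theorem \ref{thm:dec} and the range $\sigma\ge2$ of Theorem \ref{thm:sum} involve only $R\le N$. They therefore need only the case $b\le1$ of Proposition \ref{prop:level}.

\section{Preliminary estimates}

\subsection{A high lemma in $L^3$}
We begin with flat decoupling for sectors.

\begin{lemma}\label{lem:flat}
Let $M\ge1$ and $\mathcal I\subset\mP_s$. Suppose that $h_I\in L^2(\R^3)$ has spectrum in $\{|\eta_1|\ge s^{-1},\ |\eta_2-2c_I\eta_1|\le Ms^{-2}\}$. For $2\le q<\infty$,
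\[
\Big\|\sum_{I\in\mathcal I}h_I\Big\|_q^q\lesssim M(\#\mathcal I)^{q-2}\sum_{I\in\mathcal I}\|h_I\|_q^q.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The multiplier
\[
m_I(\eta)=\big(1-\chi(2s\eta_1)\big)\,\chi\big(s^2(\eta_2-2c_I\eta_1)/M\big)
\]
equals $1$ on the spectrum of $h_I$, and its kernel is a measure of total variation $O(1)$. On its support $|\eta_2/\eta_1-2c_I|\le4M/s$, so the supports have overlap $O(M)$. Hence $(F_I)\mapsto\sum_Im_I(D)F_I$ has norm $O(M^{1/2})$ from $\ell^2L^2$ to $L^2$, and norm $O(\#\mathcal I)$ from $\ell^\infty L^\infty$ to $L^\infty$. Apply the Riesz--Thorin theorem.
\end{proof}

Consider an $(N,R)$-family and let $s\le N$. Call $I,J\in\mP_s$ \emph{near} if $|c_I-c_J|\le50/s$. Define
\[
G_s=\sum_{I,J\in\mP_s\text{ near}}f_I\overline{f_J},\qquad H_s=G_{s/2}-G_s\quad(s\ge2).
\]
On the spectrum of $f_I$ we have $|\xi_1-c_I|\le11/s$ and $\xi_2=\xi_1^2+O(s^{-2})$. In particular,
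\begin{equation}\label{eq:far}
f_I\overline{f_J}\text{ has spectrum in }\{|\eta_1|\ge20/s\}\text{ unless $I$ and $J$ are near.}
\end{equation}

\begin{lemma}[High lemma]\label{lem:high}
For $2\le s\le N$ we have $\|H_s\|_3^3\lessapprox s^{-1}N^2S$.
\end{lemma}

\begin{proof}
Near intervals have near parents. Hence $H_s=\sum_{I\in\mP_s}h_I$ with $h_I=f_I\sum_J\overline{f_J}$, where $J$ runs over the $O(1)$ intervals that are not near $I$ but whose parent is near the parent of $I$. By H\"older's inequality and \eqref{eq:L6},
\begin{equation}\label{eq:hI}
\sum_I\|h_I\|_3^3\lesssim\sum_I\|f_I\|_6^6\lessapprox(N/s)^2S.
\end{equation}
A frequency $\eta=\xi-\xi'$ of $h_I$ satisfies $20/s\le|\eta_1|\lesssim1/s$ and
\[
\eta_2=(\xi_1+\xi_1')\eta_1+O(s^{-2})=2c_I\eta_1+O(s^{-2}).
\]
Lemma \ref{lem:flat} now gives $\|H_s\|_3^3\lesssim s\sum_I\|h_I\|_3^3$.
\end{proof}

\subsection{Trilinear restriction}
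Fix a Schwartz function $\varphi$ with spectrum in the unit ball and $|\varphi|\ge1$ on $[0,1]^3$. For a cube $Q=x_Q+[0,r]^3$, let
\[
\varphi_Q(x)=\varphi\Big(\frac{x-x_Q}r\Big),\qquad\av F=\frac1{|Q|}\int_{\R^3}F\,|\varphi_Q|^2.
\]
The next lemma is standard.

\begin{lemma}\label{lem:tri}
Let $I_1,I_2,I_3\subset[0,1]$ be $K^{-1}$-separated intervals, and let $F_i\in L^2$ have spectrum within $O(1/r)$ of $\Phi(I_i)$. For every cube $Q$ of side $r\ge1$,
\[
\sup_Q|F_i|^2\lesssim r\av{|F_i|^2},\qquad\int_Q|F_1F_2F_3|^2\lesssim_K|Q|\prod_{i=1}^3\av{|F_i|^2}.
\]
\end{lemma}

\begin{proof}
The spectrum of $u_i=F_i\varphi_Q$ lies in an $O(1/r)$-neighborhood $\Omega_i$ of $\Phi(I_i)$. Thus $\|u_i\|_\infty^2\le|\Omega_i|\|u_i\|_2^2\lesssim r^{-2}\|u_i\|_2^2$, which gives the first claim. By Plancherel's theorem and Cauchy--Schwarz,
\[
\|u_1u_2u_3\|_2^2\le\|\one_{\Omega_1}*\one_{\Omega_2}*\one_{\Omega_3}\|_\infty\prod_i\|u_i\|_2^2.
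\]
It remains to bound the convolution by $O_K(r^{-6})$. Suppose that $t_i,t_i'\in I_i$ and $\sum_i\Phi(t_i)=\sum_i\Phi(t_i')+O(1/r)$. By Newton's identities, the coefficients of $\prod_i(z-t_i)$ and $\prod_i(z-t_i')$ differ by $O(1/r)$. Evaluating at $z=t_j'$ gives $|t_j-t_j'|\lesssim K^2/r$. So the sum of three points, one from each $\Omega_i$, determines each of them up to $O_K(1/r)$. This gives the bound.
\end{proof}

\section{Proof of Theorem \ref{thm:dec}}\label{sec:main}

We prove Proposition \ref{prop:level} for $b\le1$. Up to \eqref{eq:key} the argument is valid for all $b$.

Let $A$ be a large constant. By \eqref{eq:cheb} and the bound $|f_i|\le2N$, we may assume $A\le\lambda\le4N$. Let $r$ be the largest power of two with
\[
r\le\min(R,\lambda/A),
\]
and tile $\R^3$ by cubes $Q$ of side $r$. Since $r\le\min(R,N)$, Lemma \ref{lem:tri} applies to $f_1,f_2,f_3$.

Let $G_{s,i}$ and $H_{s,i}$ be the functions $G_s$ and $H_s$ formed from $f_i$, and put
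\[
W_i=\sum_{r<s\le N}|H_{s,i}|.
\]
For the largest $s\le N$ we have $|G_{s,i}|\lesssim N$, since each $I\in\mP_s$ contains at most two points of $T$. Telescoping gives $|G_{r,i}|\le CN+W_i$. The spectrum of $|\varphi_Q|^2$ lies in $\{|\eta|\le2/r\}$, so \eqref{eq:far} shows that
\[
\av{|f_i|^2}=\av{G_{r,i}}\le C'N+\av{W_i\one_{\{W_i>N\}}}.
\]

Suppose that $Q$ meets $U_\alpha$. The first part of Lemma \ref{lem:tri} gives $\av{|f_i|^2}\gtrsim\alpha^2/r\ge AN$. For large $A$ the term $C'N$ can therefore be absorbed into the left side. The second part of the lemma then gives
\begin{equation}\label{eq:key}
\alpha^6|U_\alpha|\lesssim_K\sum_Q|Q|\prod_{i=1}^3\av{W_i\one_{\{W_i>N\}}}\lesssim\sum_{i=1}^3\int_{\{W_i>N\}}W_i^3.
\end{equation}
The last step uses H\"older's inequality and $\sum_Q|\varphi_Q|^2\lesssim1$.

Summing Lemma \ref{lem:high} over $s>r$ gives $\|W_i\|_3^3\lessapprox r^{-1}N^2S$. If $b\le1$, then $r\sim\min(N^b,\lambda)\gtrsim\lambda^b$. This proves Proposition \ref{prop:level} for $b\le1$. Theorem \ref{thm:dec} follows, and so does Theorem \ref{thm:sum} for $\sigma\ge2$. \qed

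\section{Proof of Theorem \ref{thm:sum} for $0\le\sigma<2$}\label{sec:rest}

This section serves only to avoid quoting \cite{GM}. We prove Proposition \ref{prop:level} for $1<b\le3$. As before $A\le\lambda\le4N$, and now $r\sim\lambda$. Constants may depend on $K$.

\subsection{The cone}
We use \cite[Theorem 1.2]{BD}, after a linear change of variables. Let $0<\Delta\le1$, let $c$ run over a $\Delta$-separated subset of $[0,1]$, and let $F_c$ have spectrum in
\[
\Big\{1\le\eta_1\le4,\quad\Big|\frac{\eta_2}{\eta_1}-2c\Big|\lesssim\Delta,\quad\Big|\eta_3-\frac{3\eta_2^2}{4\eta_1}\Big|\lesssim\Delta^2\Big\}.
\]
Then
\begin{equation}\label{eq:cone}
\Big\|\sum_cF_c\Big\|_q\lesssim_\e\Delta^{-\e}\Big(\sum_c\|F_c\|_q^2\Big)^{\frac12}\qquad(2\le q\le6).
\end{equation}

For $I\in\mP_s$ with $s\le N$, put
\[
P_I=A_{c_I}\{y:|y_1|\le s^{-1},\ |y_2|\le s^{-2},\ |y_3|\le s^{-3}+R^{-1}\}.
\]
By \eqref{eq:group}, $f_I$ has spectrum in $\Phi(c_I)+O(1)P_I$. Likewise, if $M\ge1$, $|J|\le|I|$ and $|c_J-c_I|\le M|I|$, then
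\begin{equation}\label{eq:nest}
P_J\subset O(M^3)P_I,\qquad\Phi(c_J)-\Phi(c_I)\in O(M^3)P_I.
\end{equation}

\begin{lemma}\label{lem:cone}
Let $s\le N$, $M\ge2$ and $2\le q\le6$. If $h_I\in L^2$ has spectrum in $MP_I\cap\{|\eta_1|\ge1/s\}$ for each $I\in\mP_s$, then
\[
\Big\|\sum_Ih_I\Big\|_q^q\lessapprox M^{O(1)}\big(s^2+s^5R^{-1}\big)^{\frac{q-2}4}\sum_I\|h_I\|_q^q.
\]
\end{lemma}

\begin{proof}
Let $\Delta=M(s^{-2}+s/R)^{1/2}$. We prove the estimate with constant $M^{O(1)}(s^2\Delta)^{q/2-1}$. If $\Delta\ge1$, Lemma \ref{lem:flat} suffices.

Otherwise group the $I$ by placing the points $c_I$ in intervals of length $\Delta$. Using a smooth partition of unity in $\eta_1$ with $O(\log M)$ terms, we may assume that $s\eta_1/\nu\in[1,4]$ on all the spectra, for one number $\nu$ with $|\nu|\gtrsim1$. After dilation by $s/\nu$, the frequencies of $h_I$ are $\eta=A_{c_I}y$ with $y_1\in[1,4]$, $|y_2|\lesssim\Delta$ and $|y_3|\lesssim\Delta^2$. Since
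\[
\frac{\eta_2}{\eta_1}=2c_I+\frac{y_2}{y_1},\qquad\eta_3-\frac{3\eta_2^2}{4\eta_1}=y_3-\frac{3y_2^2}{4y_1},
\]
\eqref{eq:cone} and H\"older's inequality separate the groups at a cost $\lessapprox\Delta^{1-q/2}$. In the original coordinates, Lemma \ref{lem:flat} separates the $O(s\Delta)$ members of each group at a cost $M(s\Delta)^{q-2}$. Multiply the two costs.
\end{proof}

\subsection{The estimate for $1<b\le\frac32$}
Here we use the arithmetic hypothesis.

\begin{lemma}\label{lem:count}
For an arithmetic family, $2\le s\le N$ and $L=N/s$,
\[
\|H_s\|_4^4\lessapprox\big(LN^3R^{-1}+L^{5/2}N\big)S.
\]
\end{lemma}

\begin{proof}
The real function $H_s$ is a sum of terms $|\psi|^2e(x\cdot(\Phi(t)-\Phi(t')))$ with $|t-t'|\sim1/s$. Expand $\int H_s^4$ as a sum over $(t_j,t_j')_{j=1}^4$. Each term has size at most $\|\psi\|_8^8\le S/\#T$, and vanishes unless $\sum_j(\Phi(t_j)-\Phi(t_j'))\in\frac8{100}B_0$. The tuple is determined by $t_4\in T$ and the integers
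\[
m_j=N(t_j-t_j'),\qquad z_j=N(t_j+t_j'-t_4-t_4').
\]
They satisfy $|m_j|\sim L$, $|z_j|\le2N$ and $z_4=0$. For a nonzero term, the three coordinates give in turn
\begin{equation}\label{eq:system}
\sum_jm_j=0,\qquad\sum_jm_jz_j=0,\qquad\Big|3\sum_jm_jz_j^2+\sum_jm_j^3\Big|\le\frac{4N^3}R.
\end{equation}
It suffices to show that \eqref{eq:system} has $\lessapprox LN^3/R+L^{5/2}N$ such solutions.

Fix $m=(m_1,m_2,m_3)$, which determines $m_4$, and let $d=\gcd(m)$. Then $z=(z_1,z_2,z_3)$ lies in the plane lattice $\Z^3\cap m^\perp$, of covolume $|m|/d\sim L/d$. Its shortest nonzero vector has length $\mu\lesssim L^{1/2}$. A reduced basis spans a fundamental cell of diameter $\rho\sim L/(d\mu)\lesssim N$.

The quadratic form $\mathcal Q(z)=\sum_{j\le3}m_jz_j^2$, restricted to $m^\perp$, has norm $O(L)$ and determinant $-m_1m_2m_3m_4/|m|^2$. So both of its eigenvalues have size $\sim L$. The cells attached to the solutions $z$ lie in a set
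\[
\{z\in m^\perp:|z|\lesssim N,\ |\mathcal Q(z)-q_0|\lesssim Y\},\qquad Y=N^3/R+LN\rho,
\]
with $q_0$ depending only on $m$. After a linear change of variables of bounded distortion, $\mathcal Q/L$ is $\pm(x^2+y^2)$ or $xy$. Hence this set has area $\lessapprox Y/L$. Dividing by the covolume, the number of $z$ is
\[
\lessapprox\frac{dN^3}{RL^2}+\frac N\mu.
\]

It remains to sum over $|m|\lesssim L$. First, $\sum_md\lesssim\sum_{d\ge1}d(L/d)^3\lesssim L^3$. Next, a primitive $w\in\Z^3$ with $|w|\lesssim L^{1/2}$ is orthogonal to $O(L^2/|w|)$ of the vectors $m$, because $\Z^3\cap w^\perp$ has covolume $|w|$ and a cell of diameter $O(|w|)$. Shortest vectors are primitive, so
\[
\sum_m\frac1\mu\lesssim\sum_{0<|w|\lesssim L^{1/2}}\frac{L^2}{|w|^2}\lesssim L^{5/2}.\qedhere
\]
\end{proof}

If $s\le R^{1/3}$, apply Lemma \ref{lem:cone} to the functions $h_I$ from the proof of Lemma \ref{lem:high}. By \eqref{eq:nest} we may take $M=O(1)$. With \eqref{eq:hI} this gives
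\[
\|H_s\|_3^3\lessapprox s^{-3/2}N^2S\le s^{-b}N^2S.
\]
If $R^{1/3}<s\le N$, Lemma \ref{lem:count} gives
\[
N^{-1}\|H_s\|_4^4\lessapprox\big((s/N)^{b-1}+N^{1/2}s^{b-5/2}\big)s^{-b}N^2S\lesssim s^{-b}N^2S,
\]
because $\frac b3(\frac52-b)\ge\frac12$ for $1\le b\le\frac32$.

Write $W_i=W_i'+W_i''$ according to these two ranges of $s$. Where $W_i>N$, the larger of the two summands exceeds $N/2$. Therefore
\[
\int_{\{W_i>N\}}W_i^3\lesssim\|W_i'\|_3^3+N^{-1}\|W_i''\|_4^4\lessapprox r^{-b}N^2S.
\]
Since $r\sim\lambda$, \eqref{eq:key} finishes this case.

\subsection{The estimate for $\frac32<b\le3$}\label{sec:prune}
Fix a large integer $n$, and let $M$ be the largest power of two with $M\le N^{1/n}$. Put $s_j=M^j$ for $0\le j\le n$, so that $s_n\sim N$. Intervals in $\mP_{s_j}$ have \emph{level} $j$, and their \emph{children} are their subintervals of level $j+1$. Constants, including $A$, may depend on $n$, but the exponents in $M^{O(1)}$ do not.

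\smallskip
\emph{Weights.} For $I$ of level $j$ let $\tau_I=\Phi(c_I)+C_jP_I$. By \eqref{eq:nest} we can choose $C_n,\dots,C_0$ successively so that $f_I$ has spectrum in $\tau_I$ at level $n$, and so that the concentric double $2\tau_J$ lies in $\tau_I$ whenever $J$ is a child of $I$. Let $\widehat{\phi_I}$ be a standard bump equal to $1$ on $\tau_I$ and supported in $2\tau_I$. Put
\[
|x|_I=\sup_{\eta\in P_I}|x\cdot\eta|,\qquad w_I(x)=|P_I|(1+|x|_I)^{-10(n+1-j)}.
\]
Then $\|w_I\|_1\sim1$, $|\phi_I|\lesssim w_I$, and
\begin{equation}\label{eq:slow}
w_I(x-y)\le(1+|y|_I)^{10(n+1-j)}w_I(x).
\end{equation}
If $J$ is a child of $I$, then $|y|_J\lesssim|y|_I$, and $w_I$ has ten more powers of decay than $w_J$. So \eqref{eq:slow} for $J$ gives $w_J*w_I\lesssim w_J$.

\smallskip
\emph{Truncation.} Given a family, set $u_I=f_I$ at level $n$. Descend through the levels by
\[
v_J=\big(u_J\one_{\{|u_J|\le AN/\alpha\}}\big)*\phi_J,\qquad u_I=\sum_{J\text{ child of }I}v_J.
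\]
Then $u_I=u_I*\phi_I$. Hence, with constants independent of $A$,
\begin{equation}\label{eq:ptwise}
|u_I-v_I|\lesssim\frac\alpha{AN}\,|u_I|^2*w_I,\qquad|u_I|^2+|v_I|^2\lesssim|u_I|^2*w_I.
\end{equation}
Also $\|v_I\|_q\lesssim\|u_I\|_q$ for $q=6,\infty$. Use the triangle inequality for $q=\infty$, and \eqref{eq:BD} for $q=6$, at each of the at most $n$ steps. At level $j$ we obtain
\begin{equation}\label{eq:norms}
\|v_I\|_\infty\lesssim\frac{AN}{\max(\alpha,s_j)},\qquad\sum_I\|v_I\|_6^6\lessapprox(N/s_j)^2S.
\end{equation}

Let $F_j=\sum_Iu_I$ and $g_j=\sum_I|u_I|^2*w_I$, summed over level $j$. Then $F_n=f$ and $g_n\lesssim N$. For $j\ge1$, expand $g_{j-1}$ as a sum of terms $(v_J\overline{v_{J'}})*w_I$, where $J,J'$ are children of $I$. Let $E_j$ be the sum of the terms with $|c_J-c_{J'}|>(4C_j+1)/s_j$. Each $J$ occurs in $O(1)$ of the remaining terms. So \eqref{eq:ptwise} and $w_J*w_I\lesssim w_J$ give
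\begin{equation}\label{eq:step}
g_{j-1}\le Cg_j+|E_j|,\qquad|F_j-F_{j-1}|\le\frac{C\alpha}{AN}\,g_j,
\end{equation}
with $C$ independent of $A$.

By \eqref{eq:nest}, the at most $M$ terms of $E_j$ with a given $J$ have spectrum in $O(M^3)P_J\cap\{|\eta_1|\ge1/s_j\}$. Lemma \ref{lem:cone} with $q=6$ and \eqref{eq:norms} give
\begin{equation}\label{eq:E}
\begin{split}
\|E_j\|_6^6&\lessapprox M^{O(1)}\big(s_j^2+s_j^5R^{-1}\big)\sum_J\|v_J\|_{12}^{12}\\
&\lessapprox M^{O(1)}N^8S\,\frac{1+s_j^3R^{-1}}{\max(\alpha,s_j)^6}\le M^{O(1)}N^8S\big(\alpha^{-6}+\alpha^{-3}R^{-1}\big).
\end{split}
\end{equation}

\smallskip
\emph{The level set.} Apply this construction to each $f_i$, obtaining $F_{j,i}$, $g_{j,i}$ and $E_{j,i}$. For $x\in U_\alpha$, let $j$ be the largest index with $\max_i|E_{j,i}(x)|>N$, and let $j=0$ if there is none. This partitions $U_\alpha$ into sets $U^j$.

On $U^j$, \eqref{eq:step} gives $g_{l,i}\lesssim N$ for all $l\ge j$, and then $|f_i-F_{j,i}|\lesssim\alpha/A$. Thus $|F_{j,i}|>\alpha/2$ on $U^j$ if $A$ is large. The set $U^0$ is then empty, since on it $|F_{0,i}|^2\lesssim g_{0,i}\lesssim N\le\alpha^2/A$.

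For $j\ge1$, tile $\R^3$ by cubes $Q$ of side $s_j$. If $x\in Q\cap U^j$, then
\[
\av{|F_{j,i}|^2}\lesssim\av{g_{j,i}}\lesssim g_{j,i}(x)\lesssim N.
\]
The first step uses \eqref{eq:ptwise} and the bounded overlap of the spectra of the functions $u_I\varphi_Q$. The second uses \eqref{eq:slow} and $|y|_I\lesssim|y|/s_j$, which holds because $s_j\le R$. The spectrum of $F_{j,i}$ is within $O(1/s_j)$ of $\Phi(I_i)$, so Lemma \ref{lem:tri} yields
\[
\alpha^6|Q\cap U^j|\lesssim N^3|Q|\le N^{-3}|Q|\sum_i\sup_Q|E_{j,i}|^6.
\]

The spectrum of $E=E_{j,i}$ lies in a ball of radius $O(M^3/s_j)$. Hence $|E|^6\lesssim|E|^6*|\zeta|$ for an $L^1$-normalized Schwartz function $\zeta$ at scale $s_j/M^3$. It follows that $\sum_Q|Q|\sup_Q|E|^6\lesssim M^9\|E\|_6^6$. Summing over $Q$ and $j$, and using \eqref{eq:E}, we find
\[
\alpha^6|U_\alpha|\lessapprox M^{O(1)}\big(\lambda^{-3}+(N/\lambda)^{3/2}N^{-b}\big)N^2S\lesssim N^{O(1/n)}\lambda^{-b}N^2S.
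\]
The last step uses $\frac32\le b\le3$ and $1\le\lambda\le4N$. Since $n$ is arbitrary, Proposition \ref{prop:level} and Theorem \ref{thm:sum} are proved in all cases. \qed

\end{document}
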